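\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\psd}{\texttt{PSD}}
\newcommand{\SD}{\mathrm{SD}}

\title{Private Exchange from Two Serial Dictatorships}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kannan, Morgenstern, Rogers and Roth proved that a barter market with $n$ agents and $k$ types of goods can be cleared under marginal differential privacy, with an allocation that is individually rational and $\tilde O(k^{4.5}/(\epsilon n))$-approximately Pareto optimal. We give a short proof of this theorem using a different algorithm. It runs serial dictatorship twice, once with noise added to the supplies and once with the same noise subtracted, and merges the two outcomes by an Eulerian orientation. Privacy follows from one shift of the noise, with no rounds of trading to track and no composition theorem. The algorithm runs in polynomial time, improves $k^{4.5}$ to $k^4$, and meets its Pareto guarantee with certainty.
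\end{abstract}

\section{Introduction}

Suppose that each of $n$ agents owns one good, that the goods come in $k$ types, and that each agent ranks the types. Payments are forbidden, as they are in kidney exchange, so a clearinghouse can only redistribute the goods. We would like it to do so in such a way that:
\begin{enumerate}
\item nobody leaves with a good she likes less than the one she brought (\emph{individual rationality}), and
\item no further trading could help more than $\alpha n$ agents while hurting none ($\alpha$-approximate \emph{Pareto optimality}).
\end{enumerate}
Endowments and rankings may be confidential, so the good that one agent receives should also tell her little about the report of any other agent. Kannan, Morgenstern, Rogers and Roth~\cite{KMRR} named this requirement \emph{marginal differential privacy}. Their main theorem says that it is compatible with the two goals above, with $\alpha\to0$ as the market grows. This paper gives a simpler proof of that theorem.

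\subsection{Our Results}

\begin{theorem}[Informal]
For $\epsilon\le1$ there is an efficient $(\epsilon,\delta)$-marginally differentially private algorithm whose allocation is always individually rational and $\alpha$-approximately Pareto optimal, where
\[
\alpha=O\left(\frac{k^3\,(k+\log(1/\delta))}{\epsilon n}\right).
\]
\end{theorem}

The proof rests on a monotonicity property of serial dictatorship: an agent who receives good $g$ still receives it if supply is moved to $g$ from the other goods. Moving two copies of each other good outweighs any change in one other agent's report. Hence serial dictatorship with noisy supplies is marginally private.

Noisy supplies cannot be handed out. But if $s$ is the true supply vector, then the outcomes for $s+z$ and $s-z$ together use each good $g$ exactly $2s_g$ times. An Eulerian orientation then gives each agent one of her two goods, each with probability $1/2$, and clears the market exactly. For symmetric noise this changes no agent's marginal distribution.

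Finally, both perturbed supplies must admit individually rational assignments. We arrange this by first dividing the goods into well-connected blocks and trading only within blocks.

\subsection{Related Work}

Differential privacy is due to Dwork et al.~\cite{DMNS}. Hsu et al.~\cite{HHRRW} solved two-sided allocation problems under the relaxation called joint differential privacy~\cite{KPRU}. Kannan et al.~\cite{KMRR} showed that joint privacy is too strong for barter markets, and that under marginal privacy $\alpha=\Omega(k/n)$ is necessary for constant $\epsilon$.

The closest work, and the only earlier proof of the positive result that we know of, is~\cite{KMRR} itself. Its algorithm is a noisy version of top trading cycles~\cite{SS}, which clears up to $k^3$ cycles over $k$ adaptive rounds. The privacy proof follows the chain of agents displaced by one changed report, analyzes the random choice of traders on each cycle, and applies advanced composition~\cite{DRV} twice. The Pareto proof solves recurrences for the goods left over after each round. Our proof needs none of these steps. It does keep their idea of giving up trades that too few agents support.

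Our ingredients are standard, and the contribution is their combination. Serial dictatorship among individually rational outcomes is familiar from priority mechanisms for kidney exchange~\cite{RSU}. Shifting one noise coordinate by two follows the analysis of Report Noisy Max~\cite{DR}. Perturbing a matching problem and then solving it exactly also appears, with noise on costs and under metric privacy, in~\cite{HNR}. Pairing $z$ with $-z$ is the method of antithetic variates~\cite{HM}, and rounding by Euler tours is classical (see~\cite{Gabow}). Our blocks are a directed analogue of the strong components of Bencz\'ur and Karger~\cite{BK}. We select them by the exponential mechanism~\cite{MT}, scored by a distance to instability in the spirit of~\cite{DL,ST}.

\section{Model}

We use the model of~\cite{KMRR}. The agents are $N=\{1,\dots,n\}$, and $\G$ is a set of $k$ types, which we simply call goods. A market is a tuple $\x=(g_i,\succ_i)_{i\in N}$, where agent $i$ owns a copy of $g_i\in\G$ and $\succ_i$ is a strict order on $\G$. She \emph{accepts} $g$ if $g\succeq_i g_i$. The \emph{supply} $s_g$ is the number of owners of $g$. Two markets are \emph{$i$-neighbors} if they agree except possibly in $(g_i,\succ_i)$, and \emph{neighbors} if this holds for some $i$. In particular, a market is its own neighbor. For $w\in\Z^{\G}$ and $S\subseteq\G$, write $w(S)=\sum_{g\in S}w_g$.

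\begin{definition}[Allocation, IR, $\alpha$-PO]
An \emph{allocation} is a map $\pi:N\to\G$ that uses each good $g$ exactly $s_g$ times. It is \emph{individually rational} (IR) if each $i$ accepts $\pi(i)$. It is \emph{$\alpha$-PO} if every allocation $\pi'$ with $\pi'(i)\succeq_i\pi(i)$ for all $i$ differs from $\pi$ on at most $\alpha n$ agents.
\end{definition}

\begin{definition}[Marginal Differential Privacy~\cite{KMRR}]
A randomized map $M$ from markets to allocations is \emph{$(\epsilon,\delta)$-marginally differentially private} if for all agents $i\ne j$, all $i$-neighbors $\x,\x'$ and all $B\subseteq\G$,
\[
\Prob(M(\x)_j\in B)\le e^\epsilon\,\Prob(M(\x')_j\in B)+\delta.
\]
\end{definition}

We use two textbook facts without proof. The first is Hall's theorem: a bipartite graph with sides of equal size has a perfect matching if every set $Q$ on the left has at least $|Q|$ neighbors. The second is Euler's: a multigraph with even degrees can be oriented so that in-degree equals out-degree at every vertex, and the arcs of any such digraph split into simple directed cycles.

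\section{Paired Serial Dictatorships}

Our algorithm, \psd, uses two deterministic subroutines. Fix $\epsilon>0$ and $\delta\in(0,1)$, and let
\[
\Delta=1+\left\lceil\frac8\epsilon\,\ln\frac{2^{k+1}}{\delta}\right\rceil .
\]

\paragraph{Blocks.}
For an integer $t$, call $C\subseteq\G$ \emph{$t$-connected} if, for every nonempty $S\subsetneq C$, at least $t$ agents own a good in $S$ and accept a good in $C\setminus S$. Start from the partition $\{\G\}$. While some part $C$ has a subset $S$ with fewer than $t$ such agents, pick one by a fixed rule, \emph{mark} those agents, and split $C$ into $S$ and $C\setminus S$. After fewer than $k$ splits we reach a partition $\Pi_\x(t)$ into $t$-connected \emph{blocks}. The \emph{margin} of $t$ is
\[
d_\x(t)=\max\bigl\{r\in\{0,\dots,\Delta\}:\ \Pi_\x(t-r)=\Pi_\x(t+r)\bigr\}.
\]

\paragraph{Serial dictatorship.}
Given a partition $\Pi$, let $A_i$ be the set of goods that $i$ accepts in the block containing $g_i$. For $w\in\Z^\G$, a \emph{$w$-assignment} gives each agent $i$ a good in $A_i$ and uses each good $g$ exactly $w_g$ times. If one exists, let $\SD(\x,\Pi,w)$ be the $w$-assignment that is best for agent $1$, subject to that best for agent $2$, and so on.

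\paragraph{The algorithm.}
On input $\x$, \psd\ takes four steps.
\begin{enumerate}
\item (Blocks) Draw $t\in\{k\Delta,\dots,3k\Delta\}$ with probability proportional to $e^{\epsilon d_\x(t)/4}$. Set $\Pi=\Pi_\x(t)$.
\item (Noise) Independently draw $y$ from $\{y\in\Z^\G:\|y\|_1\le\Delta\}$ with probability proportional to $e^{-\epsilon\|y\|_1/4}$. For each block $C$ and each $u\in C$, set $z_u=\sum_{v\in C}(y_u-y_v)$.
\item (Assign) Compute $\pi^+=\SD(\x,\Pi,s+z)$ and $\pi^-=\SD(\x,\Pi,s-z)$.
\item (Merge) Form the multigraph on $\G$ with one edge $\{\pi^+(i),\pi^-(i)\}$, possibly a loop, for each agent $i$. Orient it so that in-degree equals out-degree everywhere. With probability $1/2$, reverse all the edges. Output the map $\pi$ that gives each agent the head of her edge.
\end{enumerate}

\begin{theorem}\label{thm:main}
For all $\epsilon>0$ and $\delta\in(0,1)$, \psd\ is $(\epsilon,\delta)$-marginally differentially private. It always outputs an allocation that is IR and $\alpha$-PO for
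\[
\alpha=\frac{5k^3\Delta}{n}=O\left(\frac{k^3}{n}\left(1+\frac{k+\log(1/\delta)}{\epsilon}\right)\right).
\]
\end{theorem}

For comparison, Theorem~4.1 of~\cite{KMRR} gives an $(\epsilon,\delta_1+\delta_2+\beta)$-marginally private algorithm that is always IR and, with probability $1-\beta$, is $O(k^3E/n)$-PO, where
\[
E=\Theta\left(\frac{\sqrt{k\log(1/\delta_1)}\,\log(k^3/\beta)+k\sqrt{k\log(1/\delta_2)}}{\epsilon}\right).
\]
Taking $\delta=\beta$ in Theorem~\ref{thm:main} recovers these guarantees, because the first summand dominates $\log(1/\beta)$ and the second dominates $k$. Here, as usual, $\delta_1$ and $\delta_2$ are bounded away from $1$, and $1+E$ is written $O(E)$, as it is in the last step of the Pareto proof in~\cite{KMRR}.\footnote{That step is valid whenever $\epsilon\le k^{3/2}$. No bound can tend to $0$ as $\epsilon\to\infty$. In a market of two agents who want to swap, IR forbids the swap if one of them changes her mind, so privacy allows it with probability at most $\delta$, whatever $\epsilon$ is.}

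The next two subsections prove Theorem~\ref{thm:main}. Appendix~\ref{app:time} checks the running time.

\subsection{Pareto Optimality of \psd}

After cancellation, $z(S)$ is the sum of $y_u-y_v$ over the pairs $u\in S$, $v\notin S$ that share a block. Each good is in fewer than $k$ such pairs. Therefore
\begin{equation}\label{eq:z}
z(C)=0\ \text{ for every block }C,\qquad |z(S)|\le k\Delta\le t\ \text{ for every }S\subseteq\G .
\end{equation}

\begin{lemma}\label{lem:ir}
For every possible draw of $t$ and $y$, Steps 3 and 4 are well defined and $\pi$ is an IR allocation.
\end{lemma}
\begin{proof}
Let $w=s\pm z$, so $w(\G)=n$. We claim that for every $S\subseteq\G$,
\[
|\{i:A_i\subseteq S\}|\le w(S).
\]
Both sides add over blocks, so assume that $S$ is a nonempty subset of a block $C$. If $S=C$, both sides equal $s(C)$. Otherwise $t$-connectivity bounds the left side by $s(S)-t$, which is at most $w(S)$ by~\eqref{eq:z}. The claim shows that $w\ge0$, and it gives Hall's condition for matching the agents to $w_g$ copies of each good $g$. So $\pi^+$ and $\pi^-$ exist.

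In Step 4, good $g$ has degree $(s_g+z_g)+(s_g-z_g)=2s_g$. So the orientation exists, and exactly $s_g$ agents receive $g$. Since $\pi(i)\in A_i$, the allocation is IR.
\end{proof}

The next lemma is used for both Pareto optimality and privacy.

\begin{lemma}\label{lem:acyclic}
Let $\sigma=\SD(\x,\Pi,w)$ and $\sigma'=\SD(\x',\Pi,w')$. Draw an arc $\sigma(\ell)\to\sigma'(\ell)$ for each agent $\ell$ who has the same report in $\x$ and $\x'$ and has $\sigma(\ell)\ne\sigma'(\ell)$. The resulting digraph on $\G$ is acyclic.
\end{lemma}
\begin{proof}
Suppose there is a cycle, and exchange the values of $\sigma$ and $\sigma'$ on its agents. This yields a new $w$-assignment for $\x$ and a new $w'$-assignment for $\x'$. The lowest-numbered agent on the cycle is strictly better off in one of them, contradicting the definition of $\SD$.
\end{proof}

\begin{theorem}\label{thm:po}
The allocation $\pi$ is always $(5k^3\Delta/n)$-PO.
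\end{theorem}
\begin{proof}
Call agent $\ell$ \emph{exceptional} if she was marked in the construction of $\Pi_\x(t)$, or if $\pi^-(\ell)\ne\pi^+(\ell)$. At most $kt\le3k^2\Delta$ agents are marked. The arcs $\pi^-(\ell)\to\pi^+(\ell)$ of agents of the second kind form an acyclic digraph by Lemma~\ref{lem:acyclic}, with in-degree minus out-degree $2z_g$ at $g$. Repeatedly removing a maximal path splits it into $\sum_{g:z_g>0}2z_g\le2k\Delta$ paths, each with fewer than $k$ arcs. So at most $5k^2\Delta$ agents are exceptional.

Let $\pi'$ be an allocation that every agent weakly prefers to $\pi$. Both use the same supplies, so the arcs $\pi(\ell)\to\pi'(\ell)$ of the agents who strictly improve split into simple cycles, each with at most $k$ arcs. It suffices to find an exceptional agent on each cycle. Note that every $\ell$ accepts $\pi'(\ell)$, and that $g_\ell$ is in the same block as $\pi(\ell)$.

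If the cycle meets two blocks, consider the first split, of $C$ into $S$ and $C\setminus S$, that separates its goods. The cycle has an arc from $S$ to $C\setminus S$, and the agent on that arc was marked.

If the cycle stays in one block and has no exceptional agent, then $\pi(\ell)=\pi^+(\ell)$ and $\pi'(\ell)\in A_\ell$ for all its agents. Carrying out its trades in $\pi^+$ gives an $(s+z)$-assignment that helps these agents and affects no others. This contradicts the definition of $\SD$.
\end{proof}

\subsection{Privacy Analysis of \psd}

We first show that one changed report is unlikely to change the blocks.

\begin{lemma}\label{lem:blocks}
Let $\x$ and $\x'$ be neighbors.
\begin{enumerate}
\item[(a)] If $t'>t$, then $\Pi_{\x'}(t')$ refines $\Pi_\x(t)$.
\item[(b)] We have $|d_\x(t)-d_{\x'}(t)|\le1$. If $d_\x(t)\ge1$, then $\Pi_{\x'}(t)=\Pi_\x(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
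(a) A block $D$ of $\Pi_{\x'}(t')$ is $t'$-connected in $\x'$, hence $t$-connected in $\x$. If $D\subseteq C$ met both $S$ and $C\setminus S$, then at least $t$ agents of $\x$ would own a good in $S$ and accept one in $C\setminus S$. So no split in the construction of $\Pi_\x(t)$ separates $D$.

(b) Let $r=d_\x(t)\ge1$ and $|t'-t|<r$. By (a), both $\Pi_{\x'}(t')$ and $\Pi_\x(t')$ lie between $\Pi_\x(t-r)$ and $\Pi_\x(t+r)$ in the refinement order. The last two are equal, so all four are. Thus $\Pi_{\x'}(t)=\Pi_\x(t)$ and $d_{\x'}(t)\ge d_\x(t)-1$. This inequality is trivial when $d_\x(t)=0$, and symmetry gives the other direction.
\end{proof}

Call a draw $(t,y)$ \emph{typical} for $\x$ if $d_\x(t)\ge1$ and $\|y\|_1\le\Delta-2$.

\begin{claim}\label{clm:typical}
On input $\x$, the draw is typical with probability at least $1-\delta$.
\end{claim}
\begin{proof}
Let $q=e^{-\epsilon/8}$, so that $2^kq^{\Delta-1}\le\delta/2$. By Lemma~\ref{lem:blocks}(a), $\Pi_\x(t)$ only gets finer as $t$ grows, so it changes fewer than $k$ times. Hence fewer than $2k$ thresholds have margin $0$. Also, among the $k$ consecutive intervals of length $2\Delta$ that make up $[k\Delta,3k\Delta]$, one sees no change, and its midpoint has margin $\Delta$. So $\Prob(d_\x(t)=0)\le2kq^{2\Delta}\le\delta/2$.

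Without the restriction $\|y\|_1\le\Delta$, the coordinates of $y$ would be independent, with
\[
\mathbb{E}\,q^{-|y_g|}=\frac{\sum_{m\in\Z}q^{|m|}}{\sum_{m\in\Z}q^{2|m|}}=\frac{(1+q)^2}{1+q^2}\le2 .
\]
Markov's inequality would give $\Prob(\|y\|_1\ge\Delta-1)\le2^kq^{\Delta-1}\le\delta/2$. Conditioning on $\|y\|_1\le\Delta$ only lowers this probability.
\end{proof}

\begin{theorem}\label{thm:private}
\psd\ is $(\epsilon,\delta)$-marginally differentially private.
\end{theorem}
\begin{proof}
Fix $i$-neighbors $\x,\x'$ and an agent $j\ne i$. Given $(t,y)$, the random reversal makes $\pi(j)$ a uniform choice between $\pi^+(j)$ and $\pi^-(j)$. Negating $y$ preserves its distribution and exchanges $\pi^+$ with $\pi^-$. So $\pi(j)$ has the same distribution as $\pi^+(j)$, and we analyze the latter.

Fix a good $g$, and let $(t,y)$ be a draw that is typical for $\x$ and gives $\pi^+(j)=g$. Obtain $y'$ from $y$ by adding $2$ to $y_g$. Then $\|y'\|_1\le\Delta$, so $(t,y')$ is a possible draw on input $\x'$. Write $\sigma$ and $\sigma'$ for the values of $\pi^+$ in the runs $(\x,t,y)$ and $(\x',t,y')$. We claim that $\sigma'(j)=g$ as well.

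The two runs have the same blocks, by Lemma~\ref{lem:blocks}(b). Let $C$ be the block of $g$, and let $v\in C\setminus\{g\}$. With primes denoting the second run, we have $z'_v=z_v-2$ and $s'_v\le s_v+1$. Hence
\[
|\{\ell\ne i:\sigma'(\ell)=v\}|\ \le\ s_v+z_v-1\ \le\ |\{\ell\ne i:\sigma(\ell)=v\}|.
\]
Consider the arcs $\sigma(\ell)\to\sigma'(\ell)$ of the agents $\ell\ne i$ whose good changes. No arc leaves $C$, and by the last display every $v\in C\setminus\{g\}$ with an incoming arc has an outgoing one. If $\sigma'(j)\ne g$, then $g$ has an outgoing arc too, and we can follow arcs from $g$ forever. This contradicts Lemma~\ref{lem:acyclic} and proves the claim.

By Lemma~\ref{lem:blocks}(b), passing from $\x$ to $\x'$ changes each weight in Step 1, and therefore their sum, by a factor of at most $e^{\epsilon/4}$. So the probability of $t$ changes by a factor of at most $e^{\epsilon/2}$. The probabilities of $y$ and $y'$ are also within a factor $e^{\epsilon/2}$. Since the map $(t,y)\mapsto(t,y')$ is injective,
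\[
\Prob_\x\bigl(\pi^+(j)=g\text{ and the draw is typical}\bigr)\le e^\epsilon\,\Prob_{\x'}\bigl(\pi^+(j)=g\bigr).
\]
Summing over $g\in B$ and applying Claim~\ref{clm:typical} gives $\Prob_\x(\pi^+(j)\in B)\le e^\epsilon\,\Prob_{\x'}(\pi^+(j)\in B)+\delta$.
\end{proof}

Lemma~\ref{lem:ir} and Theorems~\ref{thm:po} and~\ref{thm:private} together prove Theorem~\ref{thm:main}.

\section{Conclusion/Open Problems}

Marginal privacy constrains each agent's lottery but leaves the correlations between lotteries free. The proof above gets private lotteries from noisy supplies and then uses that freedom to clear the market. For fixed $\epsilon$ and $\delta$, it gives asymptotic Pareto optimality when $k=o(n^{1/4})$, compared with $k=o(n^{2/9})$ in~\cite{KMRR}.

We do not know the right power of $k$ in $\alpha$. We also do not address two questions raised in~\cite{KMRR}: whether truthful reporting can be made a dominant strategy, and what is possible against small coalitions. The second would call for a different merging step, since an Eulerian orientation can correlate agents strongly.

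\appendix

\section{Running Time of \psd}\label{app:time}

Theorem~\ref{thm:main} does not depend on this appendix. To test whether $C$ is $t$-connected, build a network on the goods in $C$ and their owners. Give each owner $i$ an arc of capacity $1$ from $g_i$, and an arc of infinite capacity to each good in $C$ that she accepts. The cheapest cut whose source side contains exactly the goods $S$ has value equal to the number of agents who own a good in $S$ and accept one in $C\setminus S$. So at most $k^2$ minimum cut computations, one for each ordered pair of goods, find a set to split along if there is one. Step 1 needs $\Pi_\x(t)$ for $O(k\Delta)$ values of $t$.

In Step 2, draw independent two-sided geometric coordinates until $\|y\|_1\le\Delta$. Each attempt succeeds with probability at least $1/2$, by the proof of Claim~\ref{clm:typical}. Each serial dictatorship takes at most $nk$ tests for a perfect matching, and Step 4 takes linear time. The expected running time is therefore polynomial in $n$, $k$, $1/\epsilon$ and $\log(1/\delta)$.

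\end{document}
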